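\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rz}{\mathcal R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sd}{\mathsf d}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
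\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}

\title[Compressible MHD with arbitrary power-law bulk viscosity]
{Global solutions to the compressible MHD equations with bulk viscosity an arbitrary power of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35D30, 76N10, 76W05}
\keywords{Compressible magnetohydrodynamics, density-dependent viscosity, finite energy, effective viscous flux, Young measures}

\begin{document}
\begin{abstract}
We consider periodic resistive compressible magnetohydrodynamics with
constant shear viscosity, bulk viscosity $\rho^\beta$, and pressure
$\rho^\gamma$. In dimensions $N=2,3$ we construct global renormalized weak
solutions for every $\beta\ge0$, every $\gamma>N/2$, and all data of finite
energy, vacuum included. The bulk stress is integrable whenever
$\rho_0^\beta$ is, in particular when $\beta\le\gamma$; otherwise it is
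defined as an improper integral. This extends a theorem of Li, Lu, and
Shang, which requires $N=2$, $\beta>1$, and Sobolev data with positive
density. The proof uses only the energy bounds. It combines a Galerkin
approximation of the effective flux with a contraction property of the
Young measure of the density. In two dimensions we also prove, for all
$\beta\ge1$ and $\gamma>1$, that the density is bounded on finite time
intervals when the data are sufficiently regular, and that strong
solutions with arbitrarily large data are global. The strong result
persists for bulk viscosities growing like $\rho/\log\log\rho$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The equations and the existence problem}
On $\TT^N=\mathbb R^N/\mathbb Z^N$, the density $\rho\ge0$, velocity $u$,
and magnetic field $H$ of a viscous resistive barotropic fluid obey
\begin{equation}\label{eq:system}
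\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P(\rho)
 =\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\Div u\bigr)+\Div\M(H),\\
&\partial_tH+\Div(H\otimes u-u\otimes H)=\nu\Delta H,\qquad\Div H=0.
\end{aligned}
\end{equation}
Here $\mu,\nu>0$, $P(\rho)=\rho^\gamma$, and
$\M(H)=H\otimes H-\frac12|H|^2I$. Divergences of matrices are taken along
rows. Unless another law is specified, we assume
\begin{equation}\label{eq:parameters}
\lambda(\rho)=\rho^\beta,\qquad\beta\ge0,\qquad N\in\{2,3\},\qquad\gamma>N/2,
\end{equation}
with $\lambda\equiv1$ when $\beta=0$. With $m=\rho u$, the energy and its
dissipation rate are
\[
E=\int\Bigl(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}+\frac{|H|^2}2\Bigr),
\qquad
\mathcal D=\int\bigl(\mu|\nabla u|^2+(\mu+\lambda(\rho))(\Div u)^2+\nu|\nabla H|^2\bigr).
\]
Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$
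otherwise. The initial data are only required to satisfy
\begin{equation}\label{eq:data}
\rho_0\ge0,\qquad\int\rho_0>0,\qquad\Div H_0=0,\qquad
E_0:=E(\rho_0,m_0,H_0)<\infty.
\end{equation}
The problem is whether every such datum has a global weak solution.

\subsection{Earlier work and the compactness mechanism}
For constant viscosities, finite-energy weak solutions of the
Navier--Stokes equations were constructed by Lions~\cite{Lions} and, for
$\gamma>3/2$ in three dimensions, by Feireisl, Novotn\'y, and
Petzeltov\'a~\cite{FNP}. Hu and Wang~\cite{HW} treated MHD. A recent
preprint of Hong, Peng, and Zhu~\cite{HPZ} reaches $\gamma>4/3$ for
Navier--Stokes flow on $\TT^3$.

The large-data theory for $\lambda=\rho^\beta$ has developed differently,
through improved density bounds in two dimensions. Va\u{\i}gant and
Kazhikhov~\cite{VK} obtained global strong Navier--Stokes solutions for
$\beta>3$, and Huang and Li~\cite{HL} for $\beta>4/3$. Fan, Jiang, Li, and
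L\"u~\cite{FJLL1,FJLL2} recently covered $\beta>1$, as well as
$\lambda=\rho\log^\alpha(e+\rho)$ with $\alpha>1/2$. The linear law was
then settled on $\TT^2$ by Fan, Huang, and Lei~\cite{FHL}, and in the
plane by Li, Liang, and Ye~\cite{LLY}.

For planar MHD, strong solutions with arbitrary data are known when
$\beta>4/3$; see Mei~\cite{Mei} and Chen, Huang, and Shi~\cite{CHS}.
The work closest to ours is that of Li, Lu, and Shang~\cite{LLS}. Their
main theorem gives global weak solutions on $\TT^2$ for $\beta>1$ and
$\gamma>1$, provided $\rho_0\in W^{1,q}$ with $q>2$, $\inf\rho_0>0$, and
$u_0,H_0\in H^1$. Their argument rests on bounds for all finite moments of
the density, and these bounds use $\beta>1$. We know of no existence
theorem for general large data when $N=2$ and $0<\beta<1$, or when $N=3$
and $\beta>0$, even for $H=0$.

Our proof needs no density bound beyond the energy. Put
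\begin{equation}\label{eq:notation}
d=\Div u,\quad a=2\mu+\lambda,\quad\Sigma=a(\rho)d-P(\rho),\quad
\theta(z)=\int_1^z\frac{a(\xi)}\xi\dd\xi.
\end{equation}
With $D_t=\partial_t+u\cdot\nabla$, the continuity equation becomes
\begin{equation}\label{eq:theta}
D_t\theta(\rho)=-\Sigma-P(\rho).
\end{equation}
Along an approximating sequence the effective flux $\Sigma$ decouples
from the oscillations of the density. All density values present at a
given point therefore feel the same flux. Since $P$ increases,
\eqref{eq:theta} does not let their distances in the variable $\theta$
grow. We turn this observation into an estimate for a nonlinear
functional of the Young measure. The functional has to be cut off at a
large density $k$. Pressure damping reduces the resulting error to
$O(k^{1-\gamma}\log^3k)$ times the total dissipation, whatever the value
of $\beta$. This step takes the place of Feireisl's oscillation defect
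measure~\cite{Fe}.

The decoupling of the flux goes back to Lions~\cite{Lions}, and its use
with bounded multipliers for variable bulk viscosity is taken
from~\cite{LLS}. Kinetic equations for the Young measure of the density
were developed by Plotnikov and Soko\l owski~\cite{PS}. A different
two-point method for density compactness is due to Bresch and
Jabin~\cite{BJ}.

\subsection{Definition and statement}
Write $Q_T=(0,T)\times\TT^N$ and $r=2\gamma/(\gamma+1)$. Fix a smooth
nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and put $\chi_k(z)=\chi(z/k)$. For $b\in C^1$, let
$b^\sharp(z)=b(z)-zb'(z)$.

\begin{definition}\label{def:weak}
A \emph{finite-energy renormalized weak solution} is a triple
$(\rho,u,H)$ with the following properties for every $T<\infty$.
\begin{enumerate}
\item $\rho\ge0$, $\Div H=0$, and $u,H\in L^2(0,T;H^1)$. The triple
$(\rho,m,H)$, where $m=\rho u$ almost everywhere, is weakly continuous on
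$[0,T]$ with values in $L^\gamma\times L^r\times L^2$ and equals
$(\rho_0,m_0,H_0)$ at $t=0$.
\item The continuity and induction equations hold in distributions. If
$b\in C^1([0,\infty))$ has compactly supported derivative, then
\begin{equation}\label{eq:renorm}
\partial_tb(\rho)+\Div(b(\rho)u)=b^\sharp(\rho)d
\end{equation}
in distributions, with initial value $b(\rho_0)$.
\item For all vector fields $\varphi\in C_c^\infty([0,T)\times\TT^N)$,
\begin{multline}\label{eq:momentum}
\int_{Q_T}\bigl[m\cdot\varphi_t+(m\otimes u-\M(H)-\mu\nabla u):\nabla\varphi
+(\rho^\gamma-\mu d)\Div\varphi\bigr]+\int m_0\cdot\varphi(0)\\
=\lim_{k\to\infty}\int_{Q_T}\chi_k(\rho)\rho^\beta d\,\Div\varphi.
\end{multline}
\item $E(t)+\int_0^t\mathcal D\le E_0$ for every $t\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Under \eqref{eq:parameters}, every datum satisfying \eqref{eq:data} has a
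global finite-energy renormalized weak solution. If $\rho_0^\beta\in L^1$,
which is automatic when $\beta\le\gamma$, then for every $T<\infty$
\[
\rho^\beta\in L^\infty(0,T;L^1),\qquad\rho^\beta\Div u\in L^2(0,T;L^1).
\]
In that case the right side of \eqref{eq:momentum} is the Lebesgue
integral of $\rho^\beta d\,\Div\varphi$, and the momentum equation holds
in the usual distributional sense.
\end{theorem}

\subsection{Bounded densities and strong solutions in two dimensions}
For the strong theory we allow any $\lambda\in C^3((0,\infty))$ such that,
for some $\kappa\ge1$,
\begin{equation}\label{eq:law}
0\le z\lambda'(z)\le\kappa\lambda(z)\quad(z>0),\qquad
\lambda(z)\ge\frac z{\kappa\log\log z}\quad(z\ge e^e).
\end{equation}
Examples are $z^\beta$ with $\beta\ge1$ and the sublinear law
$z/\log\log(e^e+z)$. A \emph{strong solution} on $[0,T]$ is one with
\begin{equation}\label{eq:strong}
\begin{gathered}
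\min\rho>0,\qquad\rho,u,H\in C([0,T];H^2),\qquad\rho_t\in C([0,T];H^1),\\
u,H\in L^2(0,T;H^3),\qquad u_t,H_t\in L^2(0,T;H^1).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:strong}
Let $N=2$ and $\gamma>1$, and assume \eqref{eq:law}. If
$\rho_0,u_0,H_0\in H^2$, $\min\rho_0>0$, and $\Div H_0=0$, then
\eqref{eq:system} has a unique global strong solution.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Assume \eqref{eq:parameters} and \eqref{eq:data} with $N=2$ and
$\beta\ge1$. Suppose also that $\rho_0\in L^\infty$, $m_0=\rho_0u_0$, and
$u_0,H_0\in H^1$. Then there is a global finite-energy renormalized weak
solution such that, for every $T<\infty$,
\[
\rho\in L^\infty(Q_T),\qquad u,H\in L^\infty(0,T;H^1),\qquad H\in L^2(0,T;H^2).
\]
If $\rho_0$ is bounded away from zero, so is $\rho$ on $Q_T$.
\end{theorem}

\begin{remark}
For the data of the main theorem of~\cite{LLS}, Theorem~\ref{thm:bounded}
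replaces finite moments by pointwise upper and lower density bounds.
Theorem~\ref{thm:strong} removes the large-background hypothesis and the
condition $\gamma>\max\{5-2\beta,\beta+1\}$ from the strong existence
theorem of that paper.

For $H=0$, strong existence with $\beta\ge1$ is due
to~\cite{FJLL2,FHL,LLY}, and our density estimate follows the same plan.
The factor $R\log R$ in Lemma~\ref{lem:log} appears in~\cite{FJLL2}.
Subpolynomial moment bounds, the shift of the flux energy by a small
power of $R$, and the use of pressure damping while the density doubles
all appear in~\cite{LLY}. We add the magnetic terms, the slightly
sublinear laws, and Lemma~\ref{lem:path}, which avoids estimating
$\nabla D_tu$ before the density is known to be bounded.
\end{remark}

\subsection{Organization}
After the preliminaries in Section~\ref{sec:pre},
Section~\ref{sec:approx} solves an approximate system and
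Section~\ref{sec:compact} proves compactness of its densities.
Theorem~\ref{thm:main} follows in Section~\ref{sec:limit}.
Sections~\ref{sec:bound} and~\ref{sec:cont} contain the two-dimensional
theory, which is not used for Theorem~\ref{thm:main}.
Section~\ref{sec:scope} lists what is left open.

\section{Preliminaries}\label{sec:pre}

We write $\norm\cdot_p$ for the $L^p(\TT^N)$ norm, $L^pX$ for
$L^p(0,T;X)$, and $\bar f$ for the spatial mean. Convergence in $C_wX$
means boundedness in $L^\infty X$ together with weak convergence that is
uniform on $[0,T]$. The operator $\Delta^{-1}$ annihilates constants. Set
$\Rz_{ij}=\partial_i\partial_j\Delta^{-1}$,
$\PP=I-\nabla\Delta^{-1}\Div$, and $[v,S]f=vSf-S(vf)$. Repeated indices
are summed, and $\Rz$ denotes any of the $\Rz_{ij}$.

We use the following standard inequalities, for $1<p<\infty$:
\begin{align}
\norm v_{H^1}&\le C(\norm{\sqrt\rho\,v}_2+\norm{\nabla v}_2),\label{pre:poincare}\\
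\norm{\Rz f}_\infty&\le C(1+\norm f_\infty)\log(e+\norm{\nabla f}_4),\label{pre:bkm}\\
\norm{[v,\Rz]f}_{W^{1,p}}&\le C_p\norm v_{W^{1,\infty}}\norm f_p.\label{pre:calderon}
\end{align}
In \eqref{pre:poincare}, $C$ depends on a lower bound for $\int\rho$ and
an upper bound for $\norm\rho_\gamma$. For \eqref{pre:bkm} and
\eqref{pre:calderon}, see \cite{BKM} and \cite{Cal}. When $N=2$ we also use
\begin{align}
\norm f_p&\le C\sqrt p\,\norm f_2^{2/p}\norm f_{H^1}^{1-2/p}
 \qquad(2\le p<\infty),\label{pre:gn}\\
\norm{[v,\Rz]f}_p&\le C_p\norm{\nabla v}_2\norm f_p,\qquad
\Bigl|\int f\det\nabla v\Bigr|\le C\norm{\nabla f}_2\norm{\nabla v}_2^2.
\label{pre:crw}
\end{align}
The constant in \eqref{pre:gn} is independent of $p$; see \cite{HL}.
The estimates \eqref{pre:crw} follow from \cite{CRW,CLMS} and
$H^1\subset\mathrm{BMO}$.

\begin{lemma}[Product rule]\label{pre:product}
Let $u\in L^2H^1$, $f_1\in L^\infty(Q_T)$, and $f_2\in L^\infty L^2$.
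Suppose that $\partial_tf_i+\Div(f_iu)=h_i$, with $h_1\in L^2(Q_T)$,
$h_2\in L^1(Q_T)$, and initial values in $L^\infty$ and $L^2$,
respectively. Then
\[
\partial_t(f_1f_2)+\Div(f_1f_2u)=h_1f_2+f_1h_2-f_1f_2\Div u,
\]
with the product of the two initial values as initial value.
\end{lemma}
\begin{proof}
Mollify both equations in space. By \cite[Lemma~II.1]{DL}, the
commutators tend to zero in $L^2(Q_T)$ for $f_1$ and in $L^1(Q_T)$ for
$f_2$. Apply the ordinary product rule and remove the mollification.
\end{proof}

The condition $\gamma>N/2$ is equivalent to $r>2N/(N+2)$. Thus
$W^{1,r}\Subset L^2$ and $L^r\Subset H^{-1}$, and we can fix $q\ge4$ with
\[
H^1\Subset L^q,\qquad\frac1s:=\frac1r+\frac1q<1.
\]
Let $X_n$ be the real trigonometric polynomials with frequencies
$|k_i|<n$, and let $\Pi_n$ be the orthogonal projection onto $X_n$. Let
$J_n$ be the Fej\'er operator, with symbol $\prod_i(1-|k_i|/n)_+$. It is
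self-adjoint, has range $X_n$, and is invertible on $X_n$. Its kernels
form a nonnegative approximate identity. Since translations are uniformly
continuous on compact subsets of $L^q$, there are $\eps_n\to0$ such that
\begin{equation}\label{pre:fejer}
\norm{J_nv-v}_q\le\eps_n\norm v_{H^1},\qquad
\norm{[v,J_n]f}_s\le\eps_n\norm v_{H^1}\norm f_r.
\end{equation}

\begin{lemma}[Weak limits of products]\label{pre:weak}
Suppose that $v_n\weakto v$ in $L^2H^1$ and $z_n\to z$ in $C_wL^r$.
Let $f_n$ be bounded in $L^\infty(Q_T)$, with $f_n\to f$ in $C_wL^2$. Then
\[
z_nv_n\weakto zv,\qquad f_n[v_n,J_n\Rz]z_n\weakto f[v,\Rz]z
\qquad\text{in }L^2L^s.
\]
The same holds with $J_n$ replaced by the identity.
\end{lemma}
\begin{proof}
Both sequences are bounded in $L^2L^s$. Since $z_n\to z$ and
$\Rz z_n\to\Rz z$ strongly in $L^\infty H^{-1}$, we obtain the first
assertion, and also $C_n:=[v_n,\Rz]z_n\weakto[v,\Rz]z$. Next,
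\[
[v_n,J_n\Rz]z_n=J_nC_n+[v_n,J_n]\Rz z_n,
\]
and the last term tends to zero by \eqref{pre:fejer}. It remains to show
that $(f_n-f)J_nC_n\weakto0$. Fix $k$ and split
$v_n=J_kv_n+(v_n-J_kv_n)$ in $C_n$. The second part contributes
$O(\eps_k)$ in $L^2L^s$. By \eqref{pre:calderon}, the first part gives a
sequence bounded in $L^2W^{1,r}$, whereas $f_n-f\to0$ strongly in
$L^\infty(W^{1,r})^*$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

We quote the following local result from \cite[Proposition~4.1]{LLS}.

\begin{lemma}[Local strong solutions]\label{pre:local}
Let $N=2$ and $0\le\lambda\in C^3((0,\infty))$. Data as in
Theorem~\ref{thm:strong} have a unique strong solution on a time interval
whose length is bounded below in terms of their $H^2$ norms and
$\min\rho_0$.
\end{lemma}

\section{Global solvability of the approximate system}\label{sec:approx}

Both the continuity equation and the pointwise relation between
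$\Sigma$, $d$, and $\rho$ must be kept exactly. We therefore discretize
the flux and the solenoidal velocity, but not the divergence. Consider
\begin{equation}\label{ap:system}
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\qquad U=J_nu,\qquad m=\rho U,
 \qquad\Sigma=a(\rho)d-P(\rho),\\
&J_n\bigl[\partial_tm+\Div(m\otimes u-\M(H))\bigr]=\mu\Delta\PP u+\nabla\Sigma,\\
&\partial_tH+\Pi_n\Div(H\otimes U-U\otimes H)=\nu\Delta H,\qquad\Div H=0,
\end{aligned}
\end{equation}
where $\Sigma$ and the components of $\PP u$ and $H$ belong to $X_n$.
Replacing $J_n$ and $\Pi_n$ by the identity gives back \eqref{eq:system}.

\begin{proposition}\label{ap:global}
Let $\rho(0)$ be smooth and positive, and let $U(0),H(0)\in X_n^N$ with
$\Div H(0)=0$. Then \eqref{ap:system} has a global solution. On each
bounded time interval, $\rho$ is bounded away from zero,
$\rho\in L^\infty W^{1,4}$, $u\in L^\infty W^{2,4}$, and
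\begin{equation}\label{ap:energy}
E(t)+\int_0^t\mathcal D=E(0),
\end{equation}
where $E$ is computed with $m=\rho U$.
\end{proposition}

\begin{proof}
We regard $(\rho,U,H)$ as the unknowns. The map
$f\mapsto\Pi_n(f/a(\rho))$ is positive definite on $X_n$. Hence there is
exactly one $\Sigma\in X_n$ such that
\[
J_nd=\Div U,\qquad\text{where}\quad d:=\frac{\Sigma+P(\rho)}{a(\rho)}.
\]
This $d$ has zero mean. The field
$u=J_n^{-1}\PP U+\nabla\Delta^{-1}d$ satisfies $\Div u=d$, $J_nu=U$, and
$\PP u\in X_n^N$. The bracket in \eqref{ap:system} equals
$\rho(U_t+u\cdot\nabla U)-\Div\M(H)$, and $f\mapsto J_n(\rho f)$ is
invertible on $X_n$. The last two equations are thus ordinary
differential equations for $U$ and $H$.

Suppose that $\rho$ ranges in a compact subinterval of $(0,\infty)$ and
that $U,H$ are bounded. Then $\Sigma$ is bounded and
\begin{equation}\label{ap:velocity}
\norm d_\infty\le C,\qquad\norm u_{W^{2,4}}\le C(1+\norm{\nabla\rho}_4).
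\end{equation}
Moreover, $u\in W^{1,4}$ and the right sides of the differential
equations are Lipschitz functions of
$(\rho,U,H)\in L^4\times X_n^N\times X_n^N$. Iterate by solving the linear
continuity equation with the previous velocity and integrating the
previous right sides. For short times this preserves a ball in
$L^\infty(W^{1,4}\times X_n^N\times X_n^N)$ and a positive density
interval. It is a contraction in
$L^\infty(L^4\times X_n^N\times X_n^N)$, because
$\norm{\Div(\rho w)}_4\le C\norm\rho_{W^{1,4}}\norm w_{W^{1,4}}$.
This gives a local solution.

Multiply the momentum equation by $u$ and the induction equation by $H$.
Since $J_nu=U$, the inertial term gives $\frac12(\int\rho|U|^2)'$ and the
magnetic couplings cancel. This proves \eqref{ap:energy}, because
\[
\mathcal D=\int\bigl(\mu|\nabla\PP u|^2+a(\rho)d^2+\nu|\nabla H|^2\bigr).
\]

To continue the solution, note that
$\norm f_\infty\le C_n\norm f_{L^2(S)}$ for all $f\in X_n$ and all sets
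$S$ with $|S|\ge1/2$. Otherwise compactness of the unit sphere of $X_n$
would give a nonzero trigonometric polynomial vanishing on a set of
positive measure. Taking $S=\{\rho\le2\bar\rho\}$, we find
$\norm\Sigma_\infty\le C_n(1+\norm d_2)$, which is square integrable in
time. Now \eqref{eq:theta} bounds $\rho$ from above, and then from below,
on bounded time intervals. The energy bounds $U$ and $H$, so
\eqref{ap:velocity} applies. Finally $y=e+\norm{\nabla\rho}_4$ satisfies
\[
y'\le C(1+\norm{\nabla u}_\infty)y\le Cy\log y
\]
by \eqref{pre:bkm}. Hence the solution is global.
\end{proof}

For data \eqref{eq:data}, take $\rho_n(0)=J_n\rho_0+1/n$ and
$H_n(0)=J_nH_0$. Let $U_n(0)$ be the projection of $J_nm_0/\rho_n(0)$ onto
$X_n^N$, orthogonal in $L^2(\rho_n(0)\dd x)$. Then $\Pi_nm_n(0)=J_nm_0$.
Jensen's inequality gives $|J_nm_0|^2/\rho_n(0)\le J_n(|m_0|^2/\rho_0)$.
Consequently
\begin{equation}\label{ap:initial}
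\begin{gathered}
\rho_n(0)\to\rho_0\ \text{in }L^\gamma,\qquad
m_n(0)\weakto m_0\ \text{in }L^r,\\
H_n(0)\to H_0\ \text{in }L^2,\qquad\limsup E_n(0)\le E_0.
\end{gathered}
\end{equation}

\section{The effective flux and density compactness}\label{sec:compact}

Let $(\rho_n,u_n,H_n)$ be the solutions just constructed. The arguments of
this section and the next apply equally to strong solutions of
\eqref{eq:system} satisfying \eqref{ap:initial}; in that case $J_n$ and
$\Pi_n$ are read as the identity. We fix $T$ and pass to subsequences
without changing notation.

\begin{proposition}\label{co:main}
A subsequence of $\rho_n$ converges almost everywhere in $Q_T$.
\end{proposition}

\subsection{Compactness of the momentum}
By \eqref{ap:energy}, \eqref{pre:poincare}, and $\bar u_n=\bar U_n$, the
fields $u_n,U_n,H_n$ are bounded in $L^2H^1$. The triple
$(\rho_n,m_n,H_n)$ is bounded in $L^\infty(L^\gamma\times L^r\times L^2)$.
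The Fourier coefficients of $\rho_n$, $\PP m_n$, and $H_n$ are
equicontinuous in time, by the equations. We may therefore assume
\begin{equation}\label{co:basic}
\begin{gathered}
u_n,U_n\weakto u\ \text{in }L^2H^1,\qquad\rho_n\to\rho\ \text{in }C_wL^\gamma,\\
H_n\to H\ \text{in }C_wL^2\text{ and strongly in }L^2L^4.
\end{gathered}
\end{equation}
The gradient part of $m_n$ needs a separate argument, since $\Sigma_n$ is
not known to be bounded in $L^1$. Define
\[
\Psi_n=\Delta^{-1}\Div J_nm_n+c_n,\qquad c_n(t)=\int_0^t\bar\Sigma_n,
\]
and
\[
\mathcal Q_n=[u_{n,j},J_n\Rz_{ij}]m_{n,i}+J_n\Rz_{ij}\M_{ij}(H_n).
\]
The sequence $\mathcal Q_n$ is bounded in $L^2L^1$, because $\M(H_n)$ is
bounded in $L^2L^{3/2}$. Applying $\Delta^{-1}\Div$ to the momentum
equation gives
\begin{equation}\label{co:potential}
\partial_t\Psi_n+u_n\cdot\nabla\Psi_n=\Sigma_n+\mathcal Q_n.
\end{equation}
For $b\in C_c^1([0,\infty))$ and $b_n=b(\rho_n)$, it follows that
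\begin{align}
\partial_tb_n+\Div(b_nu_n)&=b^\sharp(\rho_n)d_n,\label{co:b}\\
\partial_t(b_n\Psi_n)+\Div(b_n\Psi_nu_n)
&=b_n\Sigma_n+b_n\mathcal Q_n+b^\sharp(\rho_n)d_n\Psi_n.\label{co:bPsi}
\end{align}
Since $b$ has compact support, $b_n\Sigma_n$ is bounded in $L^2(Q_T)$.

\begin{lemma}\label{co:momentum}
Along a subsequence, $\Psi_n\to\Psi$ in $C([0,T];L^2)$ and $m_n\to m$ in
$C_wL^r$. Moreover, $\Psi\in L^\infty W^{1,r}$ and $m=\rho u$.
\end{lemma}
\begin{proof}
The functions $\Psi_n-c_n$ are bounded in $L^\infty W^{1,r}$. Fix
$k\ge2\sup_n\bar\rho_n$, so that $\int\chi_k(\rho_n)\ge1/2$. Then
$y_n=\int\chi_k(\rho_n)\Psi_n$ satisfies $|c_n|\le2|y_n|+C$, and $y_n(0)$
is bounded. Integrating \eqref{co:bPsi} in space gives
$|y_n'|\le h_n(1+|c_n|)$ with $h_n$ bounded in $L^2(0,T)$. By Gronwall's
lemma, $\Psi_n$ is bounded in $L^\infty W^{1,r}$.

For smooth $\phi(x)$ and each $k$, \eqref{co:bPsi} now bounds
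$\int\chi_k(\rho_n)\Psi_n\phi$ in $H^1(0,T)$. This function differs from
$\int\Psi_n\phi$ by at most
\[
C\norm{\Psi_n}_2\,|\{\rho_n>k\}|^{1/2}\le Ck^{-1/2}.
\]
Thus the functions $\int\Psi_n\phi$ are equicontinuous, and
$W^{1,r}\Subset L^2$ gives the convergence of $\Psi_n$. That of $m_n$
follows from $J_nm_n=J_n\PP m_n+\nabla\Psi_n$. Lemma~\ref{pre:weak}
identifies $m=\rho u$.
\end{proof}

\subsection{The limiting flux}
Let $\sY_{t,x}$ be the Young measure generated by $\rho_n$, and write
$\avg f=\int f(\xi)\dd\sY_{t,x}(\xi)$. It is a probability measure on
$[0,\infty)$, and $\avg\xi=\rho$.

\begin{lemma}\label{co:flux}
There is a measurable function $\Sigma$ on $Q_T$ such that, with
\begin{equation}\label{co:micro}
\sd(t,x,\xi)=\frac{\Sigma(t,x)+P(\xi)}{a(\xi)},
\end{equation}
one has $b(\rho_n)d_n\weakto\avg{b\,\sd}$ in $L^2(Q_T)$ for every
$b\in C_c([0,\infty))$. For every $t\le T$,
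\begin{equation}\label{co:diss}
\int_{Q_t}\avg{a\,\sd^2}\le\liminf_{n\to\infty}\int_{Q_t}a(\rho_n)d_n^2\le E_0.
\end{equation}
\end{lemma}
\begin{proof}
After a diagonal extraction we have, for all $b\in C_c^1([0,\infty))$,
\[
b_n\to\avg b\ \text{in }C_wL^2,\qquad
b_n\Sigma_n\weakto S_b,\quad b^\sharp(\rho_n)d_n\weakto D_b\ \text{in }L^2(Q_T).
\]
Put $\mathcal Q=[u_j,\Rz_{ij}]m_i+\Rz_{ij}\M_{ij}(H)$. By
Lemma~\ref{pre:weak} and \eqref{co:basic}, $b_nu_n\weakto\avg bu$ in
$L^2(Q_T)$, while $\mathcal Q_n\to\mathcal Q$ and
$b_n\mathcal Q_n\to\avg b\mathcal Q$ weakly in $L^1(Q_T)$. As $\Psi_n$
converges strongly, \eqref{co:b} and \eqref{co:bPsi} yield
\begin{align}
\partial_t\avg b+\Div(\avg bu)&=D_b,\label{co:blim}\\
\partial_t(\avg b\Psi)+\Div(\avg b\Psi u)&=S_b+\avg b\mathcal Q+D_b\Psi.
\label{co:bPsilim}
\end{align}
The initial values are $b(\rho_0)$ and $b(\rho_0)\Psi(0)$.

Apply Lemma~\ref{pre:product} to $f_1=\avg{b_1}$ and $f_2=\avg{b_2}\Psi$.
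It expresses
$\partial_t(\avg{b_1}\avg{b_2}\Psi)+\Div(\avg{b_1}\avg{b_2}\Psi u)$ as
$\avg{b_1}S_{b_2}$ plus terms symmetric in $b_1,b_2$. Exchanging the two
functions gives
\[
\avg{b_1}S_{b_2}=\avg{b_2}S_{b_1}.
\]
Since $\avg{\chi_k}\uparrow1$ almost everywhere, we can define $\Sigma$
consistently as $S_{\chi_k}/\avg{\chi_k}$ wherever the denominator is
positive. Then $S_b=\Sigma\avg b$. By uniform approximation,
$b(\rho_n)\Sigma_n\weakto\Sigma\avg b$ for all $b\in C_c([0,\infty))$. The
first assertion follows from
$b(\rho_n)d_n=(b/a)(\rho_n)(\Sigma_n+P(\rho_n))$.

For \eqref{co:diss}, put
$\zeta_n=\mathbf1_{\{|\Sigma|\le k\}}\chi_k(\rho_n)\sd(t,x,\rho_n)$ and use
$d_n^2\ge2d_n\zeta_n-\zeta_n^2$. The first assertion gives
\[
\liminf\int_{Q_t}a(\rho_n)d_n^2\ge
\int_{Q_t\cap\{|\Sigma|\le k\}}\avg{(2\chi_k-\chi_k^2)a\,\sd^2}.
\]
Let $k\to\infty$ by monotone convergence.
\end{proof}

In particular $\avg{|\sd|}\in L^2(Q_T)$, and \eqref{co:blim} becomes
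\begin{equation}\label{co:kinetic}
\partial_t\avg b+\Div(\avg bu)=\avg{b^\sharp\sd},\qquad
\avg b|_{t=0}=b(\rho_0).
\end{equation}

\subsection{Nonlinear functionals of the Young measure}
Put $a_0=a(0)$ and $\vartheta=\theta/a_0$. Then
$\xi\vartheta'(\xi)=a(\xi)/a_0\ge1$. The function
$\eta e^{-\vartheta(\eta)}$ is nonincreasing and has a finite positive
limit $c_*$ at $\eta=0$. Let
\[
\phi_1(\sigma)=e^\sigma-1-\sigma\quad(\sigma\ge0),\qquad
\phi_1(\sigma)=0\quad(\sigma\le0).
\]
Let $\phi_2$ be smooth and nondecreasing, with $\phi_2=0$ on
$(-\infty,-1]$ and $\phi_2=1$ on $[0,\infty)$. For $\xi,\eta>0$, define
\[
\sigma=\vartheta(\xi)-\vartheta(\eta),\qquad
K_i(\xi,\eta)=\eta\phi_i(\sigma),\qquad K_i^*(\xi,\eta)=\eta\phi_i'(\sigma).
\]
These kernels vanish for $\eta\ge e\xi$ and extend continuously to
$[0,\infty)^2$. For $K_1$ and $K_1^*$ this follows by writing
$\eta=\eta e^{-\vartheta(\eta)}e^{\vartheta(\xi)}e^{-\sigma}$, which also
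shows that
\begin{equation}\label{co:kernel}
K_1(\xi,\eta)\le c_*e^{\vartheta(\xi)}
=K_1(\xi,0)=K_1^*(\xi,0)\qquad(\xi>0).
\end{equation}
The exponential growth of $\phi_1$ is what allows $K_1$ to detect an atom
of $\sY$ at vacuum. Differentiation gives
\begin{equation}\label{co:derivatives}
\xi\partial_\xi K_i=\frac{a(\xi)}{a_0}K_i^*,\qquad
K_i-\eta\partial_\eta K_i=\frac{a(\eta)}{a_0}K_i^*.
\end{equation}
Thus $\xi\partial_\xi K_i$ and $\eta\partial_\eta K_i$ are continuous and
vanish on $\{\xi=0\}$ and $\{\eta=0\}$, respectively. Define the following
functions of $(t,x,\xi)$:
\begin{gather*}
\sV=\int K_1(\xi,\eta)\dd\sY(\eta),\qquad
\sM=\int K_2(\xi,\eta)\dd\sY(\eta),\\
\sW_i=\frac1{a_0}\int K_i^*(\xi,\eta)\bigl(P(\xi)-P(\eta)\bigr)\dd\sY(\eta).
\end{gather*}
The supports of $\phi_1'$ and $\phi_2'$ show that $\sW_1\ge0\ge\sW_2$. Also
\begin{equation}\label{co:mass}
\sM(\xi)\ge\int_{[0,\xi]}\eta\dd\sY(\eta).
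\end{equation}

\begin{lemma}\label{co:chain}
Let $b\in C_c^1([0,\infty))$ and $\mathcal G\in C^1([0,\infty)^2)$.
For almost every $t$,
\begin{multline}\label{co:chainrule}
\int\avg{b\,\mathcal G(\sV,\sM)}(t)\dd x-\int b(\rho_0)\mathcal G(0,\rho_0)\dd x\\
=\int_{Q_t}\bigl\langle b^\sharp\sd\,\mathcal G
-b\,\partial_1\mathcal G\,(\sW_1+d\sV)
-b\,\partial_2\mathcal G\,(\sW_2+d\sM)\bigr\rangle,
\end{multline}
where $\mathcal G$ and its derivatives are evaluated at $(\sV,\sM)$.
\end{lemma}
\begin{proof}
For a function $\Phi(\xi_0,\dots,\xi_j)$, let $\avg\Phi$ be its integral
against $\sY^{\otimes(j+1)}$. If $\Phi$ is a product of functions of one
variable in $C_c^1([0,\infty))$, then \eqref{co:kinetic} and repeated use
of Lemma~\ref{pre:product} give
\begin{equation}\label{co:many}
\int\avg\Phi(t)\dd x-\int\Phi(\rho_0,\dots,\rho_0)\dd x
=\int_{Q_t}\Bigl\langle\sum_{i=0}^j(\Phi-\xi_i\partial_i\Phi)\sd(\xi_i)
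-jd\,\Phi\Bigr\rangle.
\end{equation}
Since $\avg{|\sd|}$ and $d$ are integrable, this identity is stable under
uniform convergence of $\Phi$ and of the $\xi_i\partial_i\Phi$. It
therefore holds for $\Phi\in C_c^1([0,\infty)^{j+1})$. It also holds for
compactly supported continuous $\Phi$ that are $C^1$ in the open orthant,
provided each $\xi_i\partial_i\Phi$ extends continuously and vanishes on
$\{\xi_i=0\}$. Indeed, such a function is approximated in the required
sense by $\Phi(\xi_0+h,\dots,\xi_j+h)$ as $h\downarrow0$.

We may thus take
\[
\Phi=b(\xi_0)\prod_{i=1}^lK_1(\xi_0,\xi_i)\prod_{i=l+1}^jK_2(\xi_0,\xi_i),
\qquad\avg\Phi=\avg{b\,\sV^l\sM^{j-l}}.
\]
In \eqref{co:many}, each kernel factor contributes $-dK_i$ together with
\begin{align*}
(K_i-\eta\partial_\eta K_i)\sd(\eta)-\xi\partial_\xi K_i\,\sd(\xi)
&=\frac{K_i^*}{a_0}\bigl(a(\eta)\sd(\eta)-a(\xi)\sd(\xi)\bigr)\\
&=-\frac{K_i^*}{a_0}\bigl(P(\xi)-P(\eta)\bigr).
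\end{align*}
Here we used \eqref{co:derivatives} and \eqref{co:micro}; the flux
$\Sigma$ has cancelled. Since $K_1(\xi,\xi)=0$ and $K_2(\xi,\xi)=\xi$, this
proves \eqref{co:chainrule} for monomials. On the support of $b$, the
functions $\sV,\sM,\sW_i$ are uniformly bounded. Polynomial approximation
of $\mathcal G$ in $C^1$ finishes the proof.
\end{proof}

\subsection{Pressure damping and closure}
Fix $0<\eps<1$ and set $Z=\sV/(\sM+\eps)$.

\begin{lemma}\label{co:damping}
There are constants $c_\eps,C_\eps>0$ such that, for $k\ge2$ and
$k\le\xi\le2k$,
\begin{equation}\label{co:damp}
\log(e+Z)\le C_\eps a(\xi)\log k,\qquad
\frac{\sW_1}{\sM+\eps}\ge\frac{c_\eps}{\log k}\,\frac{P(\xi)}{a(\xi)}\,Z\log(e+Z).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda=a(\xi)/a_0\ge1$. By \eqref{co:kernel},
$Z\le c_*e^{\vartheta(\xi)}/\eps$, and $\vartheta(\xi)\le\Lambda\log\xi$.
This gives the first bound.

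For $\eta<\xi$ we have $\sigma\le\Lambda\log(\xi/\eta)$. Therefore
\[
P(\xi)-P(\eta)\ge P(\xi)(1-e^{-\sigma/\Lambda})
\ge\frac{P(\xi)}{2\Lambda}\min\{\sigma,\Lambda\},
\]
with $\sigma=+\infty$ at $\eta=0$. It follows that
\[
\sW_1\ge\frac{P(\xi)}{2a(\xi)}\,\mathsf I,\qquad
\mathsf I=\int_{[0,\xi)}K_1^*\min\{\sigma,\Lambda\}\dd\sY(\eta).
\]
The inequality $\phi_1'(\sigma)\min\{\sigma,1\}\ge\phi_1(\sigma)$ gives
$\mathsf I\ge\sV$. By \eqref{co:mass}, the set where $e^\sigma\le Z/2$
contributes at most $Z\sM/2\le\sV/2$ to $\sV$. If $Z\ge2$, its complement
thus gives $\mathsf I\ge\frac12\sV\min\{\log(Z/2),\Lambda\}$. Together these
show that
\[
\mathsf I\ge c\sV\min\{\log(e+Z),\Lambda\}.
\]
The first bound in \eqref{co:damp} now implies the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{co:main}]
Let $\Gamma(z)=\log\log(e+z)$. Apply Lemma~\ref{co:chain} with
$b=\xi\chi_k(\xi)^2$ and $\mathcal G(\sV,\sM)=\Gamma(Z)$. The initial term is
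zero, the term containing $\sW_2$ has a favorable sign, and
$\sV-Z\sM=\eps Z$. Since $Z\Gamma'(Z)\le1$, we obtain
\begin{equation}\label{co:final}
\begin{aligned}
\int\avg{\xi\chi_k^2\,\Gamma(Z)}(t)\dd x\le{}&
\int_{Q_t}\Bigl\langle|b^\sharp\sd|\,\Gamma(Z)
-\xi\chi_k^2\,\Gamma'(Z)\frac{\sW_1}{\sM+\eps}\Bigr\rangle\\
&+\int_{Q_t}|d|\Bigl\langle\frac{\eps\xi}{\sM+\eps}\Bigr\rangle.
\end{aligned}
\end{equation}
The first integrand is nonpositive outside $k\le\xi\le2k$. On that
interval $|b^\sharp|\le C\xi\chi_k$. By Lemma~\ref{co:damping} and Young's
inequality, it is at most
\[
C\xi\chi_k|\sd|\,\Gamma(Z)-\frac{c_\eps}{\log k}\,\xi\chi_k^2\,\frac Pa\,\frac Z{e+Z}
\le C_\eps\log k\;\frac\xi P\,a\sd^2\,(1+\Gamma(Z)^2).
\]
Here we used $\Gamma(z)^2(e+z)/z\le C(1+\Gamma(z)^2)$. Since $a$ grows
polynomially, \eqref{co:damp} gives $\Gamma(Z)\le C_\eps\log k$. By
\eqref{co:diss}, the first integral in \eqref{co:final} is therefore at
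most $C_\eps E_0k^{1-\gamma}\log^3k$, which tends to zero as $k\to\infty$.

The right side of \eqref{co:mass} is the right-continuous distribution
function of the measure $\xi\dd\sY$, whose total mass is $\rho$. Hence
\[
\Bigl\langle\frac{\eps\xi}{\sM+\eps}\Bigr\rangle
\le\int_0^\rho\frac{\eps\dd y}{y+\eps}
=\eps\log(1+\rho/\eps)\le\sqrt{\eps\rho}.
\]
The second integral in \eqref{co:final} is thus at most $C\sqrt\eps$.
Letting $k\to\infty$, we conclude that
\[
\int\Bigl\langle\xi\,\Gamma\Bigl(\frac\sV{\sM+\eps}\Bigr)\Bigr\rangle(t)\dd x
\le C\sqrt\eps\qquad\text{for almost every }t.
\]
The left side is nonnegative and increases as $\eps\downarrow0$, so it
vanishes. Thus, for almost every $(t,x)$, we have $\sV(\xi)=0$ for
$\sY$-almost every $\xi>0$. Since $K_1(\xi,\eta)>0$ whenever
$0\le\eta<\xi$, the measure $\sY\otimes\sY$ gives no mass to
$\{\eta<\xi\}$. Therefore $\sY$ is the Dirac mass at $\rho$, and
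$\rho_n\to\rho$ in measure.
\end{proof}

\section{Passage to the limit and proof of the main theorem}\label{sec:limit}

By Proposition~\ref{co:main}, $b(\rho_n)d_n\weakto b(\rho)d$ for
$b\in C_c([0,\infty))$. Comparison with Lemma~\ref{co:flux} gives
\begin{equation}\label{li:flux}
\Sigma=a(\rho)d-P(\rho)\qquad\text{almost everywhere}.
\end{equation}
Equation \eqref{co:kinetic} is now \eqref{eq:renorm}; adding a constant to
$b$ is harmless. The continuity and induction equations pass to the limit
by \eqref{co:basic} and Lemma~\ref{pre:weak}. The initial values are
attained by \eqref{ap:initial} and the convergence in $C_w$.

\subsection{The momentum equation}
Let $\varphi$ be as in Definition~\ref{def:weak}, and put
$\phi=\Div\varphi$. The approximate equation reads
\begin{multline*}
\int_{Q_T}\bigl[m_n\cdot J_n\varphi_t+(m_n\otimes u_n-\M(H_n)):\nabla J_n\varphi
-\mu\nabla u_n:\nabla\varphi+\mu d_n\phi\bigr]\\
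+\int m_n(0)\cdot J_n\varphi(0)=\int_{Q_T}\Sigma_n\phi.
\end{multline*}
Its left side converges to the corresponding expression for
$(\rho,u,H)$, by Lemmas~\ref{pre:weak} and~\ref{co:momentum}. By
\eqref{co:potential} and the strong convergence of $\Psi_n$, its right
side converges to
\[
\mathcal S(\phi)=-\int_{Q_T}\bigl[\Psi(\phi_t+u\cdot\nabla\phi)
+(\mathcal Q+d\Psi)\phi\bigr]-\int\Psi(0)\phi(0).
\]
On the other hand, \eqref{co:bPsilim} with $b=\chi_k$ states that
\begin{multline*}
\int_{Q_T}\chi_k(\rho)\Sigma\phi
=-\int_{Q_T}\bigl[\chi_k(\rho)\Psi(\phi_t+u\cdot\nabla\phi)
+(\chi_k(\rho)\mathcal Q+\chi_k^\sharp(\rho)d\Psi)\phi\bigr]\\
-\int\chi_k(\rho_0)\Psi(0)\phi(0).
\end{multline*}
The functions $\chi_k$ and $\chi_k^\sharp$ are uniformly bounded and tend
pointwise to $1$. By dominated convergence the right side tends to
$\mathcal S(\phi)$. Insert \eqref{li:flux} and recall that $d$ and
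$P(\rho)$ are integrable. This proves \eqref{eq:momentum}, including the
existence of the limit there.

\subsection{The energy inequality and integrability of the stress}
For every $t$, the triple $(\rho_n,m_n,H_n)(t)$ converges weakly. The
energy is convex and weakly lower semicontinuous in these variables. The
bulk dissipation is lower semicontinuous by \eqref{co:diss} and
\eqref{li:flux}, and the other dissipative terms are squares of Hilbert
seminorms. Hence \eqref{ap:energy} and \eqref{ap:initial} give the energy
inequality for every $t$. A diagonal extraction over $T=1,2,\dots$
produces a global solution.

Suppose that $\rho_0^\beta\in L^1$. If $\beta\le\gamma$, the energy bounds
$\int\rho^\beta$. If $\beta>\gamma$, then $\int\rho_n(0)^\beta$ is bounded
and
\[
\frac{\mathrm d}{\mathrm dt}\int\rho_n^\beta=-(\beta-1)\int\rho_n^\beta d_n
\le(\beta-1)\,\mathcal D_n^{1/2}\Bigl(\int\rho_n^\beta\Bigr)^{1/2}.
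\]
In both cases $\rho^\beta\in L^\infty L^1$. Since
$\rho^{\beta/2}d\in L^2(Q_T)$, it follows that $\rho^\beta d\in L^2L^1$.
Theorem~\ref{thm:main} is proved.\qed

\section{The density bound in two dimensions}\label{sec:bound}

From now on $N=2$, and $\lambda$ satisfies \eqref{eq:law}. Then $a$ is
nondecreasing, $a(2z)\le2^\kappa a(z)$, and $a(z)\le C(1+z^\kappa)$.

\begin{proposition}\label{bd:main}
Consider a strong solution on $[0,\tau]$, with $\tau\le T$, whose data
satisfy
\[
\int\rho_0\ge K_0^{-1},\qquad
\norm{\rho_0}_\infty+\norm{u_0}_{H^1}+\norm{H_0}_{H^1}\le K_0.
\]
There is a constant $C=C(K_0,T,\mu,\nu,\gamma,\lambda)$ such that
$\min\rho\ge C^{-1}\min\rho_0$ and
\[
\sup_{t\le\tau}\bigl(\norm\rho_\infty+\norm u_{H^1}+\norm H_{H^1}\bigr)
+\int_0^\tau\bigl(\norm{\sqrt\rho\,D_tu}_2^2+\norm{\Delta H}_2^2\bigr)\le C.
\]
\end{proposition}

All constants in this section have the dependence just stated. Write
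$\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
v=D_tu,\qquad\omega=\Curl u,\qquad\mathsf p=P(\rho)+\tfrac12|H|^2,\qquad
F=ad-\mathsf p,\qquad g=1+\mathcal D.
\]
The momentum and continuity equations take the form
\begin{equation}\label{bd:equations}
\rho v=\nabla F+\mu\nabla^\perp\omega+H\cdot\nabla H,\qquad
D_t\theta(\rho)=-F-\mathsf p.
\end{equation}
In the class \eqref{eq:strong} we have $u\in L^2W^{1,\infty}$,
$v\in L^2H^1$, $F\in L^2H^2$, and $F_t\in L^2L^2$. This justifies the
calculations below. Put
\[
\widehat\rho(t)=\max\Bigl\{e^e,\ \sup_{t'\le t}\norm{\rho(t')}_\infty\Bigr\}.
\]
Let $R\ge\max\{R_*,\widehat\rho(\tau)\}$ and $L=\log R$. The threshold
$R_*>2K_0+e^e$ is a constant that will be enlarged finitely many times.
No constant below depends on $R$.

\subsection{Moments}
The energy identity and \eqref{pre:poincare} give $\int_0^\tau g\le C$ and
$\norm u_{H^1}^2\le Cg$. As in \cite[Section~3]{LLS}, testing the
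induction equation by $|H|^{p-2}H$, for $p\ge2$, gives
\[
(\norm H_p^p)'+c_p\norm{\nabla|H|^{p/2}}_2^2
\le C_p\norm{\nabla u}_2\norm{|H|^{p/2}}_4^2.
\]
By \eqref{pre:gn}, $(\norm H_p^p)'\le C_pg\norm H_p^p$.

Next let $\Phi(z)=2a(1)+z\int_1^za(\xi)\xi^{-2}\dd\xi$. Then
$a\le C\Phi$, and
$(\int\Phi(\rho))'=-\int ad\le Cg^{1/2}(\int\Phi(\rho))^{1/2}$.
Consequently
\begin{equation}\label{bd:basic}
\norm H_p\le C_p\quad(p<\infty),\qquad\int a(\rho)\le C,\qquad|\bar F|\le Cg.
\end{equation}

\begin{lemma}\label{bd:moments}
For all $p<\infty$ and $\delta>0$, one has
$\sup_{t\le\tau}\norm\rho_p\le C_{p,\delta}R^\delta$.
\end{lemma}
\begin{proof}
Let $\psi=\Delta^{-1}\Div(\rho u)$. As in \cite{VK}, the equations give
\[
D_t(\theta(\rho)+\psi)+\mathsf p
=\mathcal C:=[u_j,\Rz_{ij}](\rho u_i)+\Rz_{ij}(H_iH_j)-\bar F.
\]
It suffices to take $p=k+1$ with $k\ge2$ an integer. Set
\[
y=\norm\rho_p\ge K_0^{-1},\qquad
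f=\Bigl(1+\int\rho(\theta(\rho)+\psi)_+^k\Bigr)^{1/k}.
\]
Then $f(0)\le C$. H\"older's inequality gives
$(\int\rho|w|^k)^{1/k}\le y^{1/k}\norm w_p$, so that
$f'\le y^{1/k}\norm{\mathcal C}_p$. Since $R^{1/L}=e$, interpolation and
\eqref{pre:gn} give
\[
\norm{\rho u}_p\le y^{1-1/L}R^{1/L}\norm u_{pL}\le Cy\sqrt{Lg}.
\]
Thus $f'\le C\sqrt L\,g\,y^{1+1/k}$, by \eqref{pre:crw} and
\eqref{bd:basic}.

For $z\ge2$ we have $\theta(z)\ge\theta(z)-\theta(z/2)\ge ca(z)$. Hence
\eqref{eq:law} implies
\[
\rho\le2+C\log L\,\bigl((\theta(\rho)+\psi)_++|\psi|\bigr).
\]
Also $\norm\psi_p\le C\norm{\rho u}_{2p/(p+2)}\le Cy^{1/2}$, by the energy
bound. Taking norms in $L^k(\rho\dd x)$ gives
$y^{1+1/k}\le C\log L\,(f+y^{1/k+1/2})$, and so
$y^{1+1/k}\le C(\log L)^3f$. Therefore
$f'\le C\sqrt L(\log L)^3gf$. We conclude that
$f\le C\exp(C\sqrt L(\log L)^3)$, which proves the lemma.
\end{proof}

\subsection{The logarithmic energy}
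Fix $\delta=\min\{(\gamma-1)/2,1/4\}$ and define
\begin{gather*}
A^2=R^\delta+\int\Bigl(\frac{F^2}a+\mu\omega^2+|\nabla H|^2\Bigr),\qquad
\mathscr E=A^2+2\int H\otimes H:\nabla u,\\
B^2=\int(\rho|v|^2+\nu|\Delta H|^2),\qquad
G=\norm{\nabla F}_2+\norm{\nabla\omega}_2.
\end{gather*}
Lemma~\ref{bd:moments} gives $\norm{\mathsf p}_4^2\le CR^\delta$. Together
with \eqref{bd:equations} and \eqref{bd:basic}, this yields
\begin{equation}\label{bd:elementary}
\begin{gathered}
\norm u_{H^1}+\norm{\mathsf p}_4+|\bar F|\le CA,\qquad
A^2\le C(g+R^\delta),\qquad\norm F_2\le CR^{\kappa/2}A,\\
\norm{\nabla H}_4^2\le CAB,\qquad G\le C\widehat\rho^{\,1/2}(A+B).
\end{gathered}
\end{equation}
In particular $|\mathscr E-A^2|\le CA\le A^2/2$ when $R_*$ is large. Also
$A^2(0)\le CR^\delta$.

\begin{lemma}\label{lem:log}
On $[0,\tau]$,
\begin{equation}\label{bd:log}
(\log\mathscr E)'+\frac{B^2}{2A^2}\le C\widehat\rho\,LA^2.
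\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\norm{F^2/a}_2+\norm{\nabla u}_4^2+A^2$. We use the weighted
interpolation of \cite{HL} with exponent $1/L$. By H\"older's inequality
and \eqref{pre:gn},
\[
\norm{F^2/a}_2\le C\norm{F/\sqrt a}_2^{1-1/L}\norm F_{2L+2}^{1+1/L}
\le C\sqrt L\,A^{1-1/L}\norm F_2^{1/L}\norm F_{H^1}.
\]
Since $d=(F+\mathsf p)/a$ and $\norm\omega_4^2\le CAG$, it follows from
\eqref{bd:elementary} that
\begin{equation}\label{bd:Y}
Y\le C\sqrt L\,A(A+G).
\end{equation}

Multiply the first equation of \eqref{bd:equations} by $v$ and the
induction equation by $-\Delta H$. Use the identities
\begin{gather*}
\Div v=D_t\Bigl(\frac{F+\mathsf p}a\Bigr)+d^2-2\det\nabla u,\qquad
\Curl v=D_t\omega+d\omega,\\
\nabla v=D_t\nabla u+(\nabla u)^2,\qquad D_tP=-\gamma Pd,\qquad D_ta=-\rho a'd,
\end{gather*}
together with $\rho a'\le\kappa a$ and
$|D_tH|\le C(|\Delta H|+|H||\nabla u|)$. The material derivatives of
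$F/a$, $\omega$, and $\nabla u$ combine with the magnetic gradient energy
to give $\frac12\mathscr E'$. We obtain
\begin{align*}
\tfrac12\mathscr E'+B^2\le{}&2\Bigl|\int F\det\nabla u\Bigr|
+C\int\frac{|F|}a\bigl((|F|+\mathsf p)|d|+|H||\Delta H|+|H|^2|\nabla u|\bigr)\\
&+C\int\bigl(\omega^2|d|+|\nabla u||\nabla H|^2
+|H||\nabla u||\Delta H|+|H|^2|\nabla u|^2\bigr).
\end{align*}
The Jacobian term is at most $CGA^2$, by \eqref{pre:crw}. Since
$\norm{F/a}_4^2\le CY$ and $H$ is bounded in every finite $L^p$, the terms
containing $\Delta H$ are at most $CB\sqrt Y$. The term containing
$|\nabla H|^2$ is at most $CA^2B$, and all the others are at most $CAY$.
By \eqref{bd:Y} and \eqref{bd:elementary}, the sum is at most
\[
\tfrac14B^2+C\sqrt L\,A^2(A+G)+CA^4\le\tfrac12B^2+C\widehat\rho\,LA^4.
\]
Division by $\mathscr E/2$ gives \eqref{bd:log}.
\end{proof}

The right side of \eqref{bd:log} has integral at most
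$CR^{1+\delta}L\le CR^2$. Since $\log\mathscr E\ge0$ for large $R_*$, this
gives the rough bound
\begin{equation}\label{bd:rough}
\sup_{t\le\tau}\log\mathscr E+\int_0^\tau|(\log\mathscr E)'|\le CR^2.
\end{equation}

\subsection{The flux along a trajectory}

\begin{lemma}\label{lem:path}
If $X'(t)=u(t,X(t))$ and $0\le t_1\le t_2\le\tau$, then
\begin{equation}\label{bd:path}
\Bigl|\int_{t_1}^{t_2}F(t,X(t))\dd t\Bigr|
\le C+C\int_{t_1}^{t_2}\Bigl(\widehat\rho\,LA^2+\frac{B^2}{A^2}\Bigr)\dd t.
\end{equation}
\end{lemma}
\begin{proof}
We split $F$ at the time-dependent length
$\ell(t)=R^{-5}\mathscr E(t)^{-1/2}$. Let
\[
\mathsf k_\ell(y)=\frac y{2\pi|y|^2}\,\chi(2|y|/\ell).
\]
This field is curl free and supported in $\{|y|\le\ell\}$. Its divergence
is the Dirac mass at $0$ minus a function $\varphi_\ell$ with the same
support and $|\varphi_\ell|\le C\ell^{-2}$. Therefore \eqref{bd:equations}
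gives
\begin{equation}\label{bd:split}
F=\varphi_\ell*F+\mathsf k_\ell*(\rho v)-\mathsf k_\ell*(H\cdot\nabla H),
\end{equation}
where convolutions of vectors include the scalar product.

For the first term, use \eqref{pre:gn} with exponent $L$. Since
$\ell^{-2/L}\le CA^{2/L}$,
\begin{align*}
|\varphi_\ell*F|&\le C\ell^{-2/L}\norm F_L
\le C\sqrt L\,A^{4/L}(A+G)^{1-2/L}\\
&\le C\sqrt L\,(A^2+G)\le C\Bigl(\widehat\rho\,LA^2+\frac{B^2}{A^2}\Bigr).
\end{align*}
The third term is at most
$\norm{\mathsf k_\ell}_{3/2}\norm H_{12}\norm{\nabla H}_4\le C\sqrt{AB}$.

For the second term, set $\psi_\ell(t)=(\mathsf k_\ell*(\rho u))(t,X(t))$.
Since $\rho v=\partial_t(\rho u)+\Div(\rho u\otimes u)$,
\[
(\mathsf k_\ell*(\rho v))(X)=\psi_\ell'
-\ell'\,((\partial_\ell\mathsf k_\ell)*(\rho u))(X)-\mathcal T,
\]
where
\[
\mathcal T=\int\partial_j\mathsf k_{\ell,i}(X-y)\bigl(u_j(X)-u_j(y)\bigr)
\rho u_i(y)\dd y.
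\]
This follows by smoothing the kernel at the origin; the integral converges
because $u$ is Lipschitz in space. Take $p=8+\log(1/\ell)$. Then
$\ell^{-2/p}\le e^2$, and $p\le CR^2$ by \eqref{bd:rough}. Thus
\eqref{pre:gn} gives $\norm{\rho u}_p\le CR^2A$. We have
$|\mathsf k_\ell|+\ell|\partial_\ell\mathsf k_\ell|+|y||\nabla\mathsf k_\ell|\le C/|y|$.
By H\"older's inequality,
\[
|\psi_\ell|+\ell\,|(\partial_\ell\mathsf k_\ell)*(\rho u)|\le C\ell R^2A\le CR^{-3}.
\]
As $\int_0^\tau|\ell'/\ell|\le CR^2$, these two terms contribute $O(1)$ to
\eqref{bd:path}. Finally, Morrey's inequality gives
$|u(X)-u(y)|\le C|X-y|^{1/2}\norm{\nabla u}_4$, and \eqref{bd:Y} gives
$\norm{\nabla u}_4^2\le CRA(A+B)$. Hence
\[
|\mathcal T|\le C\ell^{1/2}\norm{\nabla u}_4\,R^2A\le CA(A+B)^{1/2}.
\]
Both this quantity and $\sqrt{AB}$ are at most $C(A^2+B^2/A^2)$.
\end{proof}

\subsection{Closure}
\begin{proof}[Proof of Proposition~\ref{bd:main}]
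Put $I(t)=e^e+\int_0^t\widehat\rho\,g$. Suppose that
$R:=\widehat\rho(t)>R_*$ at some time $t$. Let $t_2\le t$ be the first
time at which the density reaches $R$. We apply the preceding lemmas on
$[0,t_2]$.

Choose a trajectory along which $\rho=R$ at time $t_2$. Let $t_1<t_2$ be
the last time at which $\rho=R/2$ on it. Integrating the second equation
of \eqref{bd:equations} gives
\begin{equation}\label{bd:doubling}
ca(R)+(R/2)^\gamma(t_2-t_1)\le-\int_{t_1}^{t_2}F(t',X(t'))\dd t'.
\end{equation}
There is $t_0\in[0,t_1]$ with $t_1-t_0\le1/R$ and $A^2(t_0)\le CR$. Indeed,
take $t_0=0$ if $t_1\le1/R$, and otherwise average
$A^2\le C(g+R^\delta)$ over $[t_1-1/R,t_1]$. Integrating \eqref{bd:log}
from $t_0$ yields
\[
\int_{t_0}^{t_2}\Bigl(\widehat\rho\,LA^2+\frac{B^2}{A^2}\Bigr)
\le CL\bigl(I(t)+R^\delta+R^{1+\delta}(t_2-t_1)\bigr).
\]
Combine this with \eqref{bd:path} and \eqref{bd:doubling}. Since
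$1+\delta<\gamma$ and $a(R)\ge R/(\kappa\log L)$, the last two terms are
absorbed when $R_*$ is large. We obtain $R\le CI(t)L\log L$. For large
$R_*$ this implies $L\le2\log I(t)$, and so
\[
\widehat\rho\le CI\log I\,\log\log I.
\]
After increasing $C$, this also holds at times when
$\widehat\rho\le R_*$. As $I'=\widehat\rho\,g$, we get
$(\log\log\log I)'\le Cg$. Hence $I$ and $\widehat\rho$ are bounded on
$[0,\tau]$.

Now take $R=\max\{R_*,\widehat\rho(\tau)\}\le C$. Then \eqref{bd:log} gives
$\sup A^2+\int_0^\tau B^2\le C$, which proves the upper bounds. In
particular $\int_0^\tau\norm{\mathsf p}_\infty\le C$. By
\eqref{bd:equations} and \eqref{bd:path}, $\theta(\rho)$ decreases by at
most $C$ along any trajectory. Since $z\theta'(z)\ge2\mu$, the lower
density bound follows.
\end{proof}

\section{Continuation and proof of the two-dimensional theorems}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
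By Lemma~\ref{pre:local}, it suffices to bound $\norm{(\rho,u,H)}_{H^2}$
and $1/\min\rho$ on $[0,\tau]$, uniformly for $\tau\le T$ below the
maximal existence time. Given Proposition~\ref{bd:main}, the argument is
standard; compare \cite{HL} and \cite[Section~4]{LLS}. Constants may now
depend on the initial $H^2$ norms and on $\min\rho_0$, and all spaces
refer to $(0,\tau)$.

The density stays in a compact subinterval of $(0,\infty)$. By
\eqref{bd:Y}, $\nabla u$ is bounded in $L^4L^4$. Since $u\otimes H$ is
bounded in $L^\infty L^4$, Duhamel's formula and
$\norm{e^{\nu t\Delta}\Div f}_\infty\le Ct^{-3/4}\norm f_4$ show that $H$
is bounded.

Write the momentum equation as $\rho v=\Div S$, where
\[
S=\mu(\nabla u+\nabla u^{\mathsf T})+(\lambda d-P)I+\M(H).
\]
Then $\rho D_tv_i=\partial_j(D_tS_{ij}+dS_{ij}-S_{ik}\partial_ku_j)$. The
matrix in parentheses equals
\[
\mu(\nabla v+\nabla v^{\mathsf T})+\lambda(\Div v)I
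+O(1+|\nabla u|^2+|\Delta H|).
\]
In particular $v_t\in L^2H^{-1}$, so that we may test by $v$. This gives
\[
(\norm{\sqrt\rho\,v}_2^2)'+\mu\norm{\nabla v}_2^2
\le C(1+\norm{\nabla u}_4^4+\norm{\Delta H}_2^2).
\]
Thus $v$ is bounded in $L^\infty L^2\cap L^2H^1$. By \eqref{bd:equations},
\[
h=1+\norm{\nabla F}_4+\norm{\nabla\omega}_4+\norm{\nabla H}_4
\]
is bounded in $L^2(0,\tau)$, and $\norm d_\infty+\norm\omega_\infty\le Ch$.

The field $\Xi=\nabla\theta(\rho)$ satisfies
\begin{equation}\label{ct:Xi}
D_t\Xi+(\nabla u)^{\mathsf T}\Xi=-\nabla F-\nabla\mathsf p.
\end{equation}
Let $y=e+\norm\Xi_4$. Then $y'\le C(1+\norm{\nabla u}_\infty)y+Ch$ and
$\norm{\nabla^2u}_4\le Chy$. By \eqref{pre:bkm},
$\norm{\nabla u}_\infty\le Ch\log(e+hy)$. Hence
$(\log y)'\le Ch^2\log y$. This bounds $\rho$ in $L^\infty W^{1,4}$ and
$u$ in $L^2W^{2,4}$.

Since $\norm{H_t-\nu\Delta H}_{H^1}\le C\norm u_{W^{2,4}}\norm H_{H^2}$,
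the parabolic energy estimate bounds $H$ in $L^\infty H^2$. Now $G$ is
bounded, and
\[
\norm{\nabla^2u}_2\le C(1+G+\norm d_4\norm\Xi_4)\le C.
\]
Finally, \eqref{bd:equations} gives
$\norm{\nabla^2F}_2\le C(1+\norm v_{H^1})$. Differentiating \eqref{ct:Xi},
we find
\[
(\norm{\nabla\Xi}_2)'\le C(1+\norm{\nabla u}_\infty)\norm{\nabla\Xi}_2
+C(1+\norm{\nabla^2u}_4+\norm v_{H^1}).
\]
Thus $\rho$ is bounded in $L^\infty H^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Apply Theorem~\ref{thm:strong} to the data
$(J_n\rho_0+1/n,\,J_nu_0,\,J_nH_0)$. They satisfy \eqref{ap:initial}, and
they satisfy the hypotheses of Proposition~\ref{bd:main} with a common
$K_0$. By Sections~\ref{sec:compact} and~\ref{sec:limit}, a subsequence of
the strong solutions converges to a weak solution, and the densities
converge almost everywhere. The bounds of Proposition~\ref{bd:main} pass
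to the limit.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}

Theorem~\ref{thm:main} covers all nonnegative viscosity exponents and all
finite-energy data. When $\rho_0^\beta\notin L^1$, we do not know whether
the bulk stress is absolutely integrable; only the limit in
\eqref{eq:momentum} is established. We do not treat $\gamma\le N/2$, and
we make no uniqueness claim for these weak solutions.

Global strong existence in two dimensions for $0\le\beta<1$ is not
proved. In Section~\ref{sec:bound}, raising the maximal density from
$R/2$ to $R$ is shown to require an amount of dissipation of order
$\lambda(R)/(R\log R)$, in a weighted sense. The proof works because these
amounts have an infinite sum over dyadic $R$. For $\beta<1$ the sum is
finite, and it would remain finite without the logarithm. This is a limit
of the method, and we do not know whether singularities occur in that
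range.

\end{document}
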